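\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\title[Binary words and differential polynomial rings]{Binary words and
differential polynomial rings over locally nilpotent PI rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Bell, Madill, and Shinko proved that if $R$ is a locally nilpotent ring
satisfying a polynomial identity, then $R[x;\delta]$ is locally nilpotent for
every derivation $\delta$ of $R$. We give a self-contained proof of about a
page. It applies the identity once, to a product encoded by a word in two
letters, and uses no ideals or radicals. It also bounds the nilpotency index of
a finite set of differential polynomials linearly in that of one finite subset
of $R$.
\end{abstract}

\maketitle

\section{Introduction}

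Let $\delta$ be a derivation of a ring $R$, which need not have an identity
element. The differential polynomial ring $R[x;\delta]$ consists of the finite
sums $\sum a_ix^i$ with $a_i\in R$, multiplied according to the rule
$xa=ax+\delta(a)$. For a subset $A$ of a ring, we write $A^n=0$ if every product
of $n$ elements of $A$ vanishes. The ring is \emph{locally nilpotent} if each
finite subset has this property for some $n$. A \emph{PI ring} is a ring
satisfying a polynomial identity with integer coefficients and a coefficient $1$
in top degree. By linearization \cite[Proposition 13.1.9]{MR}, such a ring
satisfies, for some $d\ge 1$, an identity
\begin{equation}\label{eq:PI}
X_1X_2\cdots X_d=\sum_{\sigma\ne{\rm id}}c_\sigma
X_{\sigma(1)}X_{\sigma(2)}\cdots X_{\sigma(d)},
\end{equation}
where $\sigma$ runs over permutations of $\{1,\ldots,d\}$ and
$c_\sigma\in\mathbb{Z}$.

Local nilpotence plainly passes from $R$ to $R[x]$. When a derivation is
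present, long products involve derivatives of unbounded order, and the
conclusion can fail. Smoktunowicz and Ziembowski \cite{SZ}, answering a question
of Shestakov, found a locally nilpotent ring $R$ for which $R[x;\delta]$ is not
even Jacobson radical. They asked whether a polynomial identity rules this out,
and Bell, Madill, and Shinko \cite[Theorem 1.1]{BMS} showed that it does. Our
purpose is to give a simpler proof of their theorem, which is the first
assertion below. The bound in the second assertion comes from the same proof.

\begin{thm}\label{thm:main}
If $R$ is a locally nilpotent PI ring and $\delta$ is a derivation of $R$, then
$R[x;\delta]$ is locally nilpotent.

More precisely, suppose that $R$ satisfies \eqref{eq:PI}. Let $k\ge1$, let
$S\subseteq R[x;\delta]$ be a finite set of polynomials of degree at most $k$,
and let $T$ be the set of their coefficients. Choose $b\ge1$ so that the finite
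set
\[
A=\{\delta^j(a) : a\in T,\ 0\le j<dk\}
\]
satisfies $A^b=0$. Then $S^{d^2b}=0$.
\end{thm}

We know of three earlier proofs of the first assertion. The original one
\cite{BMS} studies words over the infinite alphabet of orders of derivatives. It
finds decreasing factorizations by an induction on $d$, with new constants and a
larger set of derivatives at each stage. Greenfeld, Smoktunowicz, and Ziembowski
\cite[Theorem 2.3]{GSZ} treated all prime radical rings, using K\"onig's lemma
and a recursively defined family of words. This covers nil PI rings by a theorem
of Levitzki \cite{Le}. The shortest earlier proof, and the closest to ours, is
that of Grzeszczuk \cite[Theorem A(1)]{Gr}, who works with more general skew
extensions. He starts from Amitsur's theorem \cite{Am1} that a power of a nil PI
ring lies in the sum of its nilpotent ideals. He then divides a long product
into blocks and shows that at least half of them lie in a single nilpotent
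ideal. The results of \cite{GSZ} and \cite{Gr} are more general than that of
\cite{BMS}, but in the PI case both leave all use of the identity to the quoted
structure theorem.

Our proof needs no structure theorem, no nilpotent ideals, and no induction on
$d$. For each factor of a product we record only whether it belongs to $A$. One
application of \eqref{eq:PI} then shows that a nonzero product of $n$ factors,
$t$ of them outside $A$, has $n<(d-1)t+db$. The products that arise from $S$
have $t\le n/d$, and so $n<d^2b$.

The individual devices are not new. Passing to a lexicographically least nonzero
product is the method of Shirshov \cite{Sh}, and it is used in \cite{BMS}.
Cutting the occurrences of a repeated subword at staggered positions is a
standard step in proofs of Shirshov's height theorem, and a similar substitution
underlies the arguments of Levitzki and Amitsur. All three earlier proofs use
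the fact that few factors can be derivatives of high order. What we add is that
two letters and the single threshold $dk$ suffice, so that these devices give
the theorem in one step.

Bell, Madill, and Shinko applied their theorem to the Jacobson radical
$J(R[x;\delta])$ in characteristic zero \cite[Theorem 1.2]{BMS}. For completeness
we include this consequence, with essentially their deduction. See \cite{BMP}
and \cite{Ma} for related results in arbitrary characteristic.

\begin{thm}\label{thm:J}
Let $R$ be a unital PI algebra over a field of characteristic zero, with largest
nil ideal $N$. Every derivation $\delta$ of $R$ satisfies $\delta(N)\subseteq N$
and $J(R[x;\delta])=N[x;\delta]$.
\end{thm}

Section 2 proves the inequality above, and Section 3 derives the two theorems.
When $R$ has no identity element, expressions such as $x^pa$ are computed after
adjoining one and setting $\delta(1)=0$. We substitute only elements of $R$ into
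\eqref{eq:PI}. An algebra satisfying a nontrivial identity over a field is a PI
ring in our sense, because it satisfies a power of a standard identity
\cite{Am2}.

\section{Combinatorics on binary words}

Fix a subset $A$ of a ring $R$. The \emph{pattern} of a sequence
$r_1,\ldots,r_n$ in $R$ is the word of length $n$ whose $i$-th letter is $0$ if
$r_i\in A$ and $1$ otherwise. We order words of the same length
lexicographically, with $0<1$, and we write $0^e$ for a string of $e$ zeros.

\begin{prop}\label{prop:words}
Let $R$ satisfy \eqref{eq:PI}, and let $A\subseteq R$ satisfy $A^b=0$. If a
product $r_1\cdots r_n$ of elements of $R$ is nonzero and exactly $t$ of its
factors lie outside $A$, then
\[
n<(d-1)t+db.
\]
\end{prop}

\begin{proof}
Reordering the factors changes neither $n$ nor $t$. We may therefore assume
that, among all orderings with nonzero product, the given one has the least
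pattern $w$.

Cut $w$ after each $1$. This gives $t$ pieces of the form $0^e1$, followed by a
possibly empty string of zeros. Since $A^b=0$, each piece has length at most $b$
and the final string has length less than $b$. If at most $d-1$ pieces have
length $d$ or more, then $n<(d-1)t+(d-1)b+b$, as required.

Otherwise $w$ contains $d$ disjoint occurrences of $0^{d-1}1$. Cutting the
$i$-th of them just before its last $i$ letters, for $i=1,\ldots,d$, we obtain
\[
w=u\,w_1w_2\cdots w_d,\qquad\text{where $w_i$ begins with $0^{i-1}1$.}
\]
(For $d=3$ the cuts are
$\cdots00\,|\,1\cdots0\,|\,01\cdots|\,001\cdots$.)
Let $\sigma\ne{\rm id}$, and let $i$ be the least index moved by $\sigma$. Then
$\sigma(i)>i$, so $w_{\sigma(i)}$ begins with $0^i$, and hence
\[
u\,w_{\sigma(1)}\cdots w_{\sigma(d)}<w.
\]
By minimality, the corresponding reordering of $r_1\cdots r_n$ is zero. Now apply
\eqref{eq:PI}, taking $X_i$ to be the product of the factors in the positions of
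$w_i$, and multiply on the left by the factors in the positions of $u$, if there
are any. We get $r_1\cdots r_n=0$, a contradiction.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:J}}

The derivation enters only through the following form of the Leibniz rule
(compare \cite[Lemma 3.1]{BMS}).

\begin{lem}\label{lem:expand}
With $S$, $T$, and $k$ as in Theorem \ref{thm:main}, every product of $n$
elements of $S$ is a sum of terms
\[
\delta^{j_1}(a_1)\cdots\delta^{j_n}(a_n)\,x^q
\qquad\text{with $a_i\in T$ and $j_1+\cdots+j_n\le kn$.}
\]
\end{lem}

\begin{proof}
The product is a sum of terms $a_1x^{p_1}\cdots a_nx^{p_n}$ with $a_i\in T$ and
$p_i\le k$. Move the powers of $x$ to the right using
$x^pa=\sum_{j=0}^p\binom{p}{j}\delta^j(a)x^{p-j}$. Each application of $\delta$
uses up one $x$, so every resulting term has
$j_1+\cdots+j_n+q=p_1+\cdots+p_n\le kn$.
\end{proof}

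\begin{proof}[Proof of Theorem \ref{thm:main}]
The integer $b$ exists because $A$ is finite and $R$ is locally nilpotent. Take
$n=d^2b$, and consider a coefficient
$\delta^{j_1}(a_1)\cdots\delta^{j_n}(a_n)$ from Lemma \ref{lem:expand}. A factor
outside $A$ has $j_i\ge dk$, so the number $t$ of such factors is at most $n/d$.
Thus
\[
(d-1)t+db\le\frac{(d-1)n}{d}+\frac nd=n,
\]
and the coefficient is zero by Proposition \ref{prop:words}. Hence $S^n=0$. Since
$S$ was an arbitrary finite subset, $R[x;\delta]$ is locally nilpotent.
\end{proof}

For Theorem \ref{thm:J} we quote the same two results as \cite{BMS}. A nil PI
algebra is locally nilpotent \cite{K}. If a PI ring $Q$ has no nonzero nil ideal,
then $J(Q[x;\partial])=0$ for every derivation $\partial$ of $Q$ \cite{TWC}.

\begin{proof}[Proof of Theorem \ref{thm:J}]
By the Leibniz rule, $N+\delta(N)$ is an ideal of $R$. Let $a\in N$, with
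$a^m=0$. In the expansion of $\delta^m(a^m)$, every term other than
$m!\,\delta(a)^m$ has an undifferentiated factor $a$ and so lies in $N$. As $m!$
is invertible, $\delta(a)^m\in N$. Therefore $N+\delta(N)$ is nil, and so
$\delta(N)\subseteq N$.

It follows that $N[x;\delta]$ is an ideal of $R[x;\delta]$, with quotient
$(R/N)[x;\bar\delta]$ for the induced derivation $\bar\delta$. The ring $N$ is
locally nilpotent by \cite{K}, so this ideal is nil by Theorem \ref{thm:main}
and lies in $J(R[x;\delta])$. The quotient has zero Jacobson radical by
\cite{TWC}, which gives the reverse inclusion.
\end{proof}

We close by noting that the linear dependence on $b$ in Theorem \ref{thm:main}
cannot be improved. Take $\delta=0$ and $S=Tx$, where $T$ is a finite subset of a
commutative nil ring. Then $S^n=0$ if and only if $A^n=0$.

\end{document}
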